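\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem]{problem}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{construction}

\newcommand{\EDA}{\ensuremath{\mathtt{ED}_a}}
\newcommand{\HD}{\mathtt{HD}}
\newcommand{\tOh}{\tilde{O}}
\newcommand{\dd}{\mathinner{..}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\title{A Shorter Bridge Between Hamming and Levenshtein Distances}
\author{Claude}
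\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\EDA$ be the edit distance in which an insertion or a deletion costs $1$ and a
substitution costs $\frac1a$. Goldenberg, Kociumaka, Krauthgamer, and Saha (ITCS 2023)
showed that, for strings of total length $n$ and a threshold $k\ge 1$, distance at most $k$
can be told apart from distance above $(1+\epsilon)k$ in
$\tOh(\frac{n}{\epsilon^3a}+ak^3)$ time. Their proof rests on an intricate data structure
for approximate Longest Common Extension queries.

We give a short proof that needs no such queries. We discard most mismatches at random and
evaluate the textbook dynamic program exactly on the remaining ones. The random choices are
independent along every diagonal, which makes the result accurate. They are correlated
across diagonals, which lets us skip most of the input. The running time improves slightly,
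to $\tOh(\frac{n}{\epsilon^2a}+ak^3)$.
\end{abstract}

\section{Introduction}

Random sampling estimates the Hamming distance of two strings without reading them in full.
Edit distance is harder to sample: after insertions and deletions (\emph{indels}), we no
longer know which characters to compare. The classic algorithms for distance at most $k$
therefore track $\Theta(k)$ possible shifts between the strings~\cite{Ukk85,LV88}.
Sublinear-time counterparts of these algorithms exist~\cite{GKS19,KS20}, but their
approximation ratios are large. Approximation schemes for unit costs were announced
recently~\cite{MR26,Ope26}, with running times that are at least linear.

Goldenberg, Kociumaka, Krauthgamer, and Saha~\cite{GKKS23} found that accuracy and
sublinear time are compatible when substitutions are cheap. They studied $\EDA(X,Y)$, the
least cost of editing $X$ into $Y$ at a price of $1$ per indel and $\frac1a$ per
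substitution. Their main theorem gives a $(1+\epsilon)$-approximation that takes sublinear
time if $a$ is large and the distance is small.

The proof in~\cite{GKKS23}, which is the only one we know of, runs a coarsened
Landau--Vishkin algorithm~\cite{LV88} on top of approximate Longest Common Extension (LCE)
queries. Most of the effort goes into answering these queries. The strings are decomposed
into dyadic ranges, and the shifts are filtered within each range. Approximately periodic
ranges get a separate estimator, based on local character frequencies. The estimates are
then combined as capped binomial variables, up to errors in total variation distance. In
this paper, we show that the theorem can be proved without any of these steps.

\subsection{Our Contribution}

We consider the same gap problem as~\cite{GKKS23}.

\begin{problem}[Approximate Bounded \EDA]\label{prob:approx}
The input consists of strings $X,Y$ with $|X|+|Y|=n$, an integer $a\ge1$, and reals $k>0$
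and $\epsilon\in(0,1)$. The answer must be YES when $\EDA(X,Y)\le k$ and NO when
$\EDA(X,Y)>(1+\epsilon)k$. In between, both answers are allowed.
\end{problem}

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Problem~\ref{prob:approx} has a randomized algorithm that is correct with high probability
and whose worst-case running time is
\begin{enumerate}
\item $\tOh(\frac{n}{\epsilon^2ak})$ for $k<1$;
\item $\tOh(\frac{n}{\epsilon^2a}+ak^3)$ for $1\le k<\frac{n}{\epsilon a}$;
\item $O(1)$ for $k\ge\frac{n}{\epsilon a}$.
\end{enumerate}
\end{restatable}

This is the main theorem of~\cite{GKKS23}, with $\epsilon^2$ in place of $\epsilon^3$ in
Case~2. Cases~1 and~3 are easy, and we treat them as in that paper. For Case~2, we use only
the Chernoff bound and two textbook facts about strings, stated below. One algorithm covers
all values of $a$ and $\epsilon$, with no separate exact algorithm for small $\epsilon a$.
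We do not reprove the other results of~\cite{GKKS23}, such as the LCE data structure itself
and the bicriteria approximation.

\subsection{Notation}

We write $[i\dd j]$ and $[i\dd j)$ for integer intervals. Strings are indexed from $0$,
$X[i\dd j)$ stands for $X[i]\cdots X[j-1]$, and $\HD$ is the Hamming distance. A positive
integer $p$ is a \emph{period} of $U$ if $U[i]=U[i+p]$ for all $i\in[0\dd|U|-p)$.

\begin{fact}[Periodicity lemma~\cite{FW65}]\label{fct:fw}
If $p$ and $q$ are periods of $U$ and $p+q\le|U|$, then $\gcd(p,q)$ is a period of $U$.
\end{fact}

\begin{fact}[Z-algorithm~\cite{ML84,Gus97}]\label{fct:z}
Given strings $U$ and $V$, the lengths of the longest common prefixes of $U$ with all
suffixes of $V$ can be computed in $O(|U|+|V|)$ time.
\end{fact}

The lengths $|X|,|Y|$ are known, and accessing a character takes constant time. A random
subset of $[0\dd m)$, containing each element independently with probability $r$, can be
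listed in increasing order in $O(1+rm)$ expected time by drawing its geometrically
distributed gaps (see~\cite{BF13} for a word-RAM implementation). The $\tOh$ notation hides
factors polylogarithmic in $n$, and all time bounds include an additive constant.

``With high probability'' means with probability $1-O(n^{-c})$ for an arbitrary fixed
$c\ge1$. Throughout, we assume $n\ge2$ and set
\[
\delta=\tfrac\epsilon5\qquad\text{and}\qquad\lambda=\ceil{3(c+5)\delta^{-2}\ln n}.
\]

\begin{fact}\label{fct:chernoff}
Let $d>0$, $r=\min(1,\lambda/d)$, and $H\sim\Bin(h,r)$. Then $|H/r-h|\le\delta(h+d)$ with
probability at least $1-2n^{-c-5}$.
\end{fact}
\begin{proof}
If $r=1$, then $H=h$. Otherwise, let $\mu=rh$ and $t=r\delta(h+d)=\delta(\mu+\lambda)$.
Since $2\mu+t\le3(\mu+\lambda)$, the Chernoff bound gives
$\Pr[|H-\mu|>t]\le2\exp(-\frac{t^2}{2\mu+t})\le2\exp(-\delta^2\lambda/3)\le 2n^{-c-5}$.
\end{proof}

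\subsection{Technical Overview}

\paragraph{Sampling Mismatches.}
An alignment is a path in a grid graph whose rows correspond to positions of $X$ and whose
diagonals correspond to shifts. Suppose that we keep each mismatch with probability
$r=\tOh(\frac1{\epsilon^2a})$ and multiply its cost by $\frac1r$. If these choices are
independent along each diagonal, then a stretch of a diagonal with $h$ mismatches is
estimated up to $\delta(h+a)$ mismatches. A path uses at most one such stretch per indel,
plus one, so its cost is nearly preserved. No independence \emph{between} diagonals is
needed. We use this freedom to choose a sample on which the dynamic program runs quickly.

\paragraph{Skipping Blocks.}
A row of the dynamic-programming table differs from the next one only if there is a kept
mismatch on an \emph{active} diagonal, that is, one whose value is small and cannot be
obtained from a neighbor by an indel. We split the rows into blocks of length $\Theta(k)$.
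If the active diagonals had no mismatch in a block, both strings would follow one periodic
pattern there. Positions that deviate from this pattern are \emph{defects}, and every
mismatch on an active diagonal involves a defect. We mark positions at rate $r$ and keep
such a mismatch exactly when its defect is marked. Thus, a block can be skipped once we
have checked that none of its marked positions is a defect. We process the remaining blocks
exactly, in $O(k)$ time per active mismatch. In expectation, there are only $O(ak^2)$
active mismatches.

\paragraph{Relation to Earlier Techniques.}
The algorithm closest to ours is that of Goldenberg, Krauthgamer, and Saha~\cite{GKS19} for
distinguishing unit-cost distances $k$ and $\Theta(k^2)$. It also scans the grid graph row
by row, and it alternates between sampled periodicity tests and reading contiguous
fragments. Our active diagonals are a variant of their \emph{potent} diagonals, and
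Lemma~\ref{lem:rows} adapts their observations, which go back to~\cite{Ukk85}. Comparing
sampled characters with the periodic extension of a prefix also appears in~\cite{KS20}. The
idea of making one of the two positions of each mismatch responsible for sampling it comes
from~\cite{GKKS23}, where that position is chosen by character frequencies. What we add is
the rule of Construction~\ref{cons:sample}, which chooses it from the current row of the
table. With this rule, a test of \emph{exact} periodicity suffices to \emph{count}
mismatches without bias.

\section{Computing Distances in the Grid Graph}\label{sec:grid}

Until the proof of Theorem~\ref{thm:main} in Section~\ref{sec:proof}, we assume $k\ge1$ and
set
\[
w=\floor{k},\qquad b=\min(a,\lambda),\qquad r=\tfrac ba,\qquad
K=\floor{(1+2\delta)kb}+1.
\]
We also assume $\bigl||X|-|Y|\bigr|\le w$ and $|X|\ge4w$; the other inputs will be easy to
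handle. For integers $y\notin[0\dd|Y|)$, we let $Y[y]$ be a fixed dummy character.

The \emph{grid graph} has a vertex $(x,s)$ for each \emph{row} $x\in[0\dd|X|]$ and
\emph{diagonal} $s\in[-w\dd w]$. It has the following edges, whenever both endpoints exist:
\begin{itemize}
\item the \emph{indel edges} $(x,s)\to(x,s+1)$ and $(x,s)\to(x+1,s-1)$;
\item the edge $(x,s)\to(x+1,s)$, which we call the \emph{cell} $(x,s)$. This cell is a
\emph{mismatch} if $X[x]\ne Y[x+s]$.
\end{itemize}
A \emph{path} may start at any vertex $(0,s)$ of row $0$. Its number of \emph{indels} is
$|s|$ plus its number of indel edges. A path with $i$ indels and $h$ mismatches has
\emph{cost} $i+\frac ha$. It is \emph{complete} if it ends at $(|X|,|Y|-|X|)$.

\begin{fact}\label{fct:paths}
Every complete path costs at least $\EDA(X,Y)$. If $\EDA(X,Y)\le k$, then some complete
path costs at most $k$.
\end{fact}
\begin{proof}
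A complete path starting at $(0,s)$ describes an alignment of $X$ with $Y[s\dd|Y|)$, and
$|s|$ further indels turn the latter string into $Y$. Conversely, an alignment of cost at
most $k$ has at most $w$ indels, so it traces a complete path from $(0,0)$ within the
diagonals $[-w\dd w]$.
\end{proof}

Now let $R$ be any set of mismatches, whose members we call \emph{sampled}. A path with $i$
indels and $H$ sampled mismatches has \emph{weight} $bi+H$. Let $F_x(s)$ be the minimum of
$K$ and the least weight of a path to $(x,s)$. Then $F_0(s)=\min(K,b|s|)$ and
\begin{equation}\label{eq:dp}
F_{x+1}(s)=\min\bigl\{K,\;\;F_x(s)+\mathbf{1}_{(x,s)\in R},\;\;F_x(s+1)+b,\;\;
F_{x+1}(s-1)+b\bigr\}.
\end{equation}
Here and below, terms that refer to diagonals outside $[-w\dd w]$ are omitted. Note that
$F_x$ depends only on the sampled mismatches in rows $[0\dd x)$.

\begin{definition}
Let $A_x$ be the set of diagonals $s$ such that
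\[
F_x(s)<\min\{K,\;F_x(s-1)+b,\;F_x(s+1)+b\}.
\]
These diagonals are \emph{active} in $F_x$. A cell $(x,s)$ is \emph{active} if $s\in A_x$.
\end{definition}

\begin{lemma}\label{lem:rows}
The following statements hold for every set $R$.
\begin{enumerate}
\item[(a)] $F_{x+1}(s)\ge F_x(s)$, and the inequality is strict if the cell $(x,s)$ is
active and sampled.
\item[(b)] If $x\le x'$ and no diagonal of $A_x$ has a sampled mismatch in rows
$[x\dd x')$, then $F_{x'}=F_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We show by induction on $x$ that, in addition, adjacent entries of $F_x$ differ by at
most $b$. This is true for $F_0$. Assume it for $F_x$ and consider the diagonals in
increasing order. Each term of~\eqref{eq:dp} is at least $F_x(s)$; for the last term, this
is because $F_{x+1}(s-1)+b\ge F_x(s-1)+b\ge F_x(s)$. If $(x,s)$ is active and sampled, then
each term is strictly larger than $F_x(s)$. Finally, \eqref{eq:dp} gives
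$F_{x+1}(s+1)\le F_{x+1}(s)+b$ and $F_{x+1}(s)\le F_x(s+1)+b\le F_{x+1}(s+1)+b$, which
completes the induction.

(b) Since $F_x$ determines $A_x$, it suffices to consider $x'=x+1$. By~(a), we only need
$F_{x+1}(s)\le F_x(s)$, which we prove by induction on the value $F_x(s)$. If $F_x(s)=K$ or
$s\in A_x$, it follows from the first or the second term of~\eqref{eq:dp}. Otherwise,
$F_x(t)+b\le F_x(s)$ for some $t\in\{s-1,s+1\}$, and hence
$F_{x+1}(s)\le F_{x+1}(t)+b\le F_x(t)+b\le F_x(s)$.
\end{proof}

\section{Sampling Mismatches}\label{sec:sample}

In this section, we define the random set $R$. It serves as a mathematical object only; the
algorithm never lists it.

We split the rows $[0\dd|X|)$ into consecutive \emph{blocks} of length $4w$, except that
the last block absorbs the remainder and has length in $[4w\dd8w)$. A block $[u\dd v)$ has
its own \emph{$X$-positions} $[u\dd v)$ and \emph{$Y$-positions} $[u-w\dd v+w)$. Positions
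of different blocks are treated as distinct, even if they refer to the same character of
$Y$. There are $O(n)$ positions in total, and we \emph{mark} each of them independently
with probability $r$.

\begin{construction}\label{cons:sample}
We define $R$ block by block, from left to right. When we reach a block $[u\dd v)$, the row
$F_u$ and the set $A=A_u$ are already determined. If $A$ is empty, the block has no
defects. Otherwise, let $s_0=\min A$, $s_1=\max A$, and
\[
p=\begin{cases}\gcd\{s-s_0:s\in A\}&\text{if }|A|\ge2,\\ v-u&\text{if }|A|=1,\end{cases}
\qquad\qquad
P[j]=X[u+((j-u)\bmod p)]\quad\text{for }j\in\mathbb{Z}.
\]
The \emph{defects} of the block are
\begin{itemize}
\item the $X$-positions $x\in[u\dd v)$ with $X[x]\ne P[x]$, and
\item the $Y$-positions $y\in[u+s_0\dd v+s_1)$ with $Y[y]\ne P[y-s_0]$.
\end{itemize}
Consider any mismatch $(x,s)$ of the block, whether or not $s\in A$. Its \emph{owner} is
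the $X$-position $x$ if that position is a defect, and the $Y$-position $x+s$ otherwise.
The mismatch belongs to $R$ if and only if its owner is marked.
\end{construction}

The defects and owners in a block depend only on the marks of \emph{earlier} blocks. The
next three lemmas contain everything we need to know about the construction.

\begin{lemma}\label{lem:indep}
For each fixed diagonal, its mismatches are sampled independently with probability~$r$.
\end{lemma}
\begin{proof}
Condition on the marks of all blocks preceding a given one. This fixes the owners in the
given block. Distinct mismatches on one diagonal have distinct owners, so they are sampled
independently with probability $r$, whatever the earlier marks were. The claim follows by
induction over the blocks.
\end{proof}

\begin{lemma}\label{lem:defects}
Consider a block $[u\dd v)$ and let $A=A_u$.
\begin{enumerate}
\item[(a)] If the block has no marked defect, then $F_v=F_u$.
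\item[(b)] If the block has a defect, then it contains an active mismatch.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(x,s)$ be a mismatch of the block with $s\in A$. If the $X$-position $x$ is not a
defect, then $Y[x+s]\ne X[x]=P[x]=P[x+s-s_0]$ because $p$ divides $s-s_0$, so the
$Y$-position $x+s$ is a defect. Either way, the owner of $(x,s)$ is a defect and thus
unmarked. Lemma~\ref{lem:rows}(b) now gives $F_v=F_u$.

(b) If some diagonal of $A$ has a mismatch in the block, take one in the earliest row $x$.
Then $F_x=F_u$ by Lemma~\ref{lem:rows}(b), so this mismatch is active.

It remains to show that otherwise there are no defects. We may assume $A\ne\emptyset$. The
string $U=X[u\dd v)$ equals $Y[u+s\dd v+s)$ for every $s\in A$. For $s\ne s_0$, it thus
occurs in $Y$ at two positions that are $s-s_0$ apart, so $s-s_0$ is a period of $U$. All
these periods are at most $2w\le\frac12|U|$. By repeated use of Fact~\ref{fct:fw}, $p$ is a
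period of $U$ (this is trivial if $|A|=1$). Hence, no $X$-position is a defect. Moreover,
since $s_1-s_0\le|U|$, every $y\in[u+s_0\dd v+s_1)$ can be written as $x+s$ with
$x\in[u\dd v)$ and $s\in\{s_0,s_1\}$. Then $Y[y]=X[x]=P[x]=P[y-s_0]$, so no $Y$-position is
a defect either.
\end{proof}

\begin{lemma}\label{lem:count}
The number $M$ of active mismatches, sampled or not, satisfies $\Exp[M]=O(ak^2)$.
\end{lemma}
\begin{proof}
Fix a mismatch $(x,s)$. Condition on the marks of the earlier blocks, which determine its
owner, and on all marks of its own block except that of the owner. Within rows $[0\dd x]$,
switching the owner from unmarked to marked can only add cells to $R$, and each added cell
$(x',s')$ has $x'=x$ or $x'+s'=x+s$. A path to the vertex $(x,s)$ uses none of these cells,
because all its cells $(x',s')$ satisfy $x'<x$ and $x'+s'<x+s$. The switch therefore leaves
$F_x(s)$ unchanged and cannot decrease $F_x(s\pm1)$. In particular, if $(x,s)$ is active
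before the switch, then it is active afterwards. Consequently,
\[
\Pr[(x,s)\text{ is active and sampled}]\ge r\cdot\Pr[(x,s)\text{ is active}].
\]
By Lemma~\ref{lem:rows}(a), each diagonal has at most $K$ cells that are active and
sampled, since its values are non-decreasing integers in $[0\dd K]$. Summing over all
mismatches gives $r\cdot\Exp[M]\le(2w+1)K=O(bk^2)$, and $b/r=a$.
\end{proof}

\section{Approximating \texorpdfstring{\EDA}{EDa}}\label{sec:approx}

Algorithm~\ref{alg:main} evaluates recurrence~\eqref{eq:dp} for the set $R$ of
Construction~\ref{cons:sample}. It stores a single row $F$ and updates it only at rows that
contain an active mismatch.

\begin{algorithm}[htb]
\caption{Evaluating the dynamic program on the sampled mismatches}\label{alg:main}
List the marked positions, and set $F\gets F_0$\;
\ForEach{block $[u\dd v)$ with a marked position, from left to right}{
  \If{some marked position of the block is a defect\label{ln:test}}{
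    $x\gets u$\;
    \While{a diagonal active in $F$ has a mismatch in rows $[x\dd v)$\label{ln:find}}{
      $x'\gets$ the earliest row in $[x\dd v)$ with such a mismatch\;\label{ln:first}
      $F\gets$ the row $F_{x'+1}$ given by~\eqref{eq:dp}, using $F$ as
        $F_{x'}$\;\label{ln:step}
      $x\gets x'+1$\;
    }
  }
}
\Return{YES if $F(|Y|-|X|)<K$, and NO otherwise}\;
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
Algorithm~\ref{alg:main} solves Problem~\ref{prob:approx} with probability at least
$1-2n^{-c-2}$.
\end{lemma}
\begin{proof}
We first claim that $F=F_u$ at the start of every block $[u\dd v)$, and that $F=F_{|X|}$ at
the end. Blocks without a marked defect are skipped correctly by
Lemma~\ref{lem:defects}(a). In the other blocks, the \textbf{while} loop maintains $F=F_x$.
Indeed, Lemma~\ref{lem:rows}(b) gives $F_{x'}=F_x$ in Line~\ref{ln:step}, and $F_v=F_x$
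when the loop ends. As weights are integers, the answer is YES if and only if some complete
path has weight at most $(1+2\delta)kb$.

A \emph{stretch} is a non-empty sequence of consecutive cells on one diagonal. There are at
most $(2w+1)n^2\le n^3$ stretches. We apply Lemma~\ref{lem:indep},
Fact~\ref{fct:chernoff} with $d=a$, and the union bound. With probability at least
$1-2n^{-c-2}$, every stretch with $h$ mismatches, $H$ of them sampled, satisfies
$|H/r-h|\le\delta(h+a)$. Assume that this event holds.

Consider a path with $i$ indels and $h$ mismatches, $H$ of them sampled. Its cost is
$z=i+\frac ha$, and its weight divided by $b$ is $\tilde z=i+\frac{H}{ra}$. Its cells form
at most $i+1$ stretches, so
\[
|\tilde z-z|=\tfrac1a|H/r-h|\le\tfrac\delta a\bigl(h+(i+1)a\bigr)=\delta(z+1)
\le\delta(z+k).
\]
Since $(1-\delta)(1+5\delta)-\delta\ge1+2\delta$ for $\delta\le\frac15$, any two reals with
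$|\tilde z-z|\le\delta(z+k)$ satisfy
\begin{equation}\label{eq:gap}
z\le k\implies\tilde z\le(1+2\delta)k
\qquad\text{and}\qquad
z>(1+\epsilon)k\implies\tilde z>(1+2\delta)k.
\end{equation}
By Fact~\ref{fct:paths}, the answer is thus YES if $\EDA(X,Y)\le k$ and NO if
$\EDA(X,Y)>(1+\epsilon)k$.
\end{proof}

\begin{lemma}[Efficient implementation]\label{lem:time}
Algorithm~\ref{alg:main} can be implemented in $O(\frac{n\lambda}{a}+ak^3)$ expected time.
\end{lemma}
\begin{proof}
We say that a block is \emph{opened} if it passes the test in Line~\ref{ln:test}. At the
beginning and after each opened block, we compute from $F$ the active diagonals, their
minimum and maximum, and the greatest common divisor of their differences. This takes
$O(w)$ time. Given these values, testing whether a position is a defect takes one character
comparison. Listing and testing all marked positions thus takes $O(1+nr)$ expected time.
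Blocks without marked positions are never visited.

Upon opening a block, we store its owners' marks in an array indexed by the $O(w)$
positions of the block, and we keep its values $s_0,s_1,p$ until we leave it. Membership of
a cell in $R$ can then be decided in constant time, so Line~\ref{ln:step} takes $O(w)$
time. For Lines~\ref{ln:find}--\ref{ln:first}, we apply Fact~\ref{fct:z} to $X[x\dd v)$ and
$Y[x-w\dd v+w)$. In $O(w)$ time, this finds the earliest mismatch in rows $[x\dd v)$ on
every diagonal.

Hence, we spend $O(w)$ time per opened block and per iteration of the \textbf{while} loop.
Each opened block contains an active mismatch by Lemma~\ref{lem:defects}(b), and each
iteration handles a different row with an active mismatch. The expected running time is
therefore $O(nr+w(1+\Exp[M]))$. The claim follows from $r\le\frac\lambda a$ and
Lemma~\ref{lem:count}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

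\thmmain*
\begin{proof}
Let $\Delta=\bigl||X|-|Y|\bigr|$ and note that $\Delta\le\EDA(X,Y)\le\Delta+\frac na$. In
all cases, we answer NO if $\Delta>k$. Assume from now on that $\Delta\le k$.

In Case~3, we have $\EDA(X,Y)\le k+\frac na\le(1+\epsilon)k$, so we may answer YES.

In Case~2, we have $\Delta\le w=\floor k$. If $|X|<4w$, then both strings have length
$O(k)$, and the textbook dynamic program computes $\EDA(X,Y)$ in $O(k^2)$ time. Otherwise,
the assumptions of Section~\ref{sec:grid} hold. We run Algorithm~\ref{alg:main} and apply
Lemmas~\ref{lem:correct} and~\ref{lem:time}.

In Case~1, we have $|X|=|Y|$. Let $h=\HD(X,Y)$ and $z=\frac ha$. If $\EDA(X,Y)\le k<1$,
then an optimal alignment has no indels, so $z\le k$. If $\EDA(X,Y)>(1+\epsilon)k$, then
$z\ge\EDA(X,Y)>(1+\epsilon)k$. We select positions independently at rate
$\rho=\min(1,\frac{\lambda}{ak})$, count the selected positions $x$ with $X[x]\ne Y[x]$,
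and divide the count by $\rho a$ to obtain $\tilde z$. By Fact~\ref{fct:chernoff} with
$d=ak$, we have $|\tilde z-z|\le\delta(z+k)$ with probability at least $1-2n^{-c-5}$. In
that event, \eqref{eq:gap} shows that it is correct to answer YES exactly when
$\tilde z\le(1+2\delta)k$. The expected time is $O(1+\frac{n\lambda}{ak})$.

It remains to turn the expected bounds of Cases~1 and~2 into worst-case bounds. We make
$\ceil{c\log_2n}$ independent runs and abort each one when it exceeds twice the bound on
its expected time. We output the answer of the first run that finishes, or an arbitrary
answer if none does. By Markov's inequality, all runs are aborted with probability at most
$n^{-c}$. By the union bound, some run finishes with a wrong answer with probability
$O(n^{-c-2}\log n)$. Since $\lambda=O(\epsilon^{-2}\log n)$, the running times are as
claimed.
\end{proof}

\end{document}
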